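\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\emptyset}

\title{Why Does Mediated Learning Unravel?\\ A Martingale Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An investigator whose reward depends only on reports has a reason to look for evidence only if later investigators may look as well. Strulovici (2020) showed that, as a result, nobody investigates in any equilibrium when evidence is sufficiently unlikely to be abundant. This paper gives a short proof of that theorem in its full generality. The proof follows one equilibrium up to one stopping time, and replaces the original induction with a comparison between a submartingale and a supermartingale. It also yields explicit thresholds, which decay geometrically in the number of signals.
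\end{abstract}

\section{Introduction}

\subsection{Mediated Learning and Information Attrition}

Testing a forensic sample often destroys it. When the public relies on a succession of investigators to learn a fact, each investigation may thus leave less material with which to check the next one. Strulovici (2020) calls this phenomenon {\em information attrition}, and studies its consequences when effort is costly and hidden, reports can be made up, and investigators do not care about the truth.\footnote{A precursor is Strulovici (2017), which states an impossibility result under an ``asymptotic scarcity'' condition on evidence.}

His main theorem associates a strictly positive threshold with each integer $k\geq 1$. If, for even one $k$, the prior probability that there are at least $k$ pieces of evidence is below the threshold, then no investigator ever works. The thresholds depend only on the cost of effort, the probability of discovery, and the bounds on rewards and punishments. The purpose of this paper is to give a simpler proof of this result.

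\subsection{Core Argument}

Say that an agent {\em draws} if he makes a search that would succeed provided that some evidence remains. Equilibrium behavior enters the proof through two constraints, which hold for some $\delta>0$ whenever an agent works with positive probability. First, some evidence remains with probability at least $\delta$. Second, if the agent draws, then a later agent also draws with probability at least $\delta$.

The following rough calculation explains why these constraints suffice. Regard the investigation as open until its last draw, and measure time so that draws arrive at rate $1$ while it is open. By the second constraint, the investigation closes at rate at most $1-\delta$, so it is still open at time $t$ with probability at least $e^{-(1-\delta)t}$. The probability of reaching time $t$ with fewer than $k$ draws is at most of order $t^{k-1}e^{-t}$, which is much smaller when $t$ is large. An investigation that is open at such a time has therefore almost always made $k$ draws. Yet by the first constraint, there is a chance of at least $\delta$ that evidence is still left. The initial supply must then have exceeded $k$ with a probability that is bounded away from zero.

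The two exponentials in this calculation become the submartingale and the supermartingale of Lemma~\ref{lem-mart}.

\subsection{Analytical Challenge: Moving Beliefs}

Backward induction is unavailable in this model, because there is no last round, agents may work with arbitrarily small probabilities, and a report can make the public more optimistic about the remaining evidence. The original proof, the only one of which we are aware, meets this difficulty by tracking public beliefs. It proceeds by induction on $k$. At each step it takes two nested infima over all equilibria and histories, selects a nearly extremal continuation equilibrium, and bounds the subsequent movements of beliefs. This requires six lemmas and a proposition relating discoveries to belief revisions, with separate estimates according to whether or not searches can fail.

The present proof counts draws instead, and never computes a posterior belief. It has two lemmas and uses no induction, no extremal equilibrium, and no case distinction on the probability of discovery.

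Several ingredients have earlier sources. The first constraint above is a variant of Lemma~1 in Strulovici (2020). The second rests on his insight, used in his Lemma~3, that effort is worthless when no later agent works. Both are proved here from scratch. Comparing a count of events with the sum of their conditional probabilities through an exponential supermartingale is a classical technique, for which see Freedman (1973). The conditional probability that the last draw is still to come is a supermartingale of the kind studied by Az\'ema (1972), and our weights are modeled on the multiplicative decomposition of such processes.\footnote{The decomposition goes back to It\^o and Watanabe (1965). Nikeghbali (2006) surveys Az\'ema supermartingales. None of this theory is needed below.} The contribution of this paper is to reduce the game to the two constraints and to derive the theorem directly from them.

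\subsection{Organization of Remaining Sections}

The model and the theorem are stated in Section~\ref{sec-formal}, and Section~\ref{sec-discussion} comments on their scope. The Appendix contains the complete proof.

\section{Formal Analysis}\label{sec-formal}

\subsection{Baseline Model}

The model is that of Strulovici (2020). The evidence about an unknown fact is a random sequence $S$ of signals from a finite set. Its length $|S|$ may be zero, finite, or infinite. Agents share an arbitrary prior over $S$.

Agents $i=1,2,\ldots$ move once each, in order. Let $S_i$ be the signals not yet discovered when round $i$ begins, so that $S_1=S$. Agent $i$ sees the earlier reports $m_1^{i-1}=(m_1,\ldots,m_{i-1})$ and privately decides whether to work, at cost $c>0$, or to shirk. If he works and $S_i\neq\ep$, then with probability $\lambda\in(0,1]$ he privately observes one element of $S_i$, which is removed from the sequence. The distribution of this element may depend in any way on $i$ and $S_i$. In all other cases he finds nothing and $S_{i+1}=S_i$. He then makes a public report $m_i$, chosen freely from a finite set $M$. Mixed strategies are allowed.

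Agents are {\em non-ethical}: writing $m=(m_1,m_2,\ldots)$, the utility of agent $i$ is
\[V_i(m)-c\,\ind_{\{i\text{ works}\}},\]
where $V_i:M^{\mathbb N}\to[-P,R]$ is any measurable function and $R+P>0$. By an equilibrium we mean a weak Perfect Bayesian Equilibrium.

\subsection{Main Result}

\begin{definition}
An equilibrium is {\bf uninformative} if, almost surely, no agent works. Any other equilibrium is {\bf informative}.
\end{definition}

Let $F^k=\Pr(|S|\geq k)$ and
\[\delta=\min\left\{\frac12,\ \frac{c}{\lambda(R+P)}\right\}.\]
The following result is Theorem~1 of Strulovici (2020), with explicit thresholds.

\begin{theorem}\label{the-main}
Let $\underline F^k=\delta^{3k/\delta}$. If $F^k<\underline F^k$ for some $k\geq 1$, then all equilibria are uninformative.
\end{theorem}

The thresholds are strictly positive and depend only on $(R,P,c,\lambda)$. In particular, they are the same for all priors, message spaces, and utility functions.

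\section{Discussion}\label{sec-discussion}

The proof uses optimality only at histories that have positive probability. Theorem~\ref{the-main} therefore holds for all Nash equilibria.

The explicit thresholds show that an informative equilibrium requires the tail $F^k$ to lie above a geometric sequence. Theorem~2 of Strulovici (2020) provides instances with geometric tails in which an informative equilibrium exists, so geometric decay is in general the right order for the thresholds. We make no claim that the ratio $\delta^{3/\delta}$ is optimal.

Strulovici (2020) also proves a separate theorem for a model with witnesses, and remarks in a footnote that $\lambda$ could be allowed to increase with $|S_i|$. These extensions are not considered here.

\appendix

\section{Proof of Theorem~\ref{the-main}}

Let $\Delta=R+P$. After adding $P$ to all utilities, each gross utility $V_i$ lies in $[0,\Delta]$. Fix an equilibrium. Apart from elementary properties of conditional expectation, we use only the optional sampling theorem: if $\{Z_i\}_{i\geq1}$ is a submartingale and $\tau$ is a bounded stopping time, then $\E[Z_\tau]\geq\E[Z_1]$, and the reverse holds for a supermartingale.

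\subsection{Preliminary Results}

Attach to each round an independent, unobserved coin that shows heads with probability $\lambda$. Let a working agent $i$ discover a signal exactly when his coin shows heads and $S_i\neq\ep$. This leaves the game unchanged. Agent $i$ {\em draws} if he works and his coin shows heads, whether or not $S_i$ is empty. We use the following notation:
\begin{itemize}
\item $D_i$: the event that $i$ draws;
\item $A_i=\bigcup_{j\geq i}D_j$: the event that $i$ or a later agent draws;
\item $N_i$: the number of draws before round $i$;
\item $\mc H_i$: the $\sigma$-algebra generated by the reports $m_1^{i-1}$;
\item $\mc F_i\supset\mc H_i$: the $\sigma$-algebra generated by $S$ and all play, including the coins, before round $i$.
\end{itemize}

\begin{observation}\label{obs}
Given $S$ and any play before round $i$, on or off the equilibrium path, the probabilities of $D_i$ and $A_i$ and the expectation of $V(m)\ind_{A_i^c}$, for any bounded measurable $V$, depend only on $m_1^{i-1}$.
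\end{observation}

Indeed, agent $j$ decides whether to work on the basis of $m_1^{j-1}$ alone, and finds nothing unless he draws. The probability that he draws, and the probability that he sends a given report without drawing, thus depend on the past only through $m_1^{j-1}$. Multiplying the latter probabilities over rounds $i,\ldots,n$ and letting $n\to\infty$ determines the distribution of $m$ on the event $A_i^c$.

It follows that
\[g_i=\Pr(D_i\mid\mc F_i)\qquad\text{and}\qquad u_i=\Pr(A_i\mid\mc F_i)\]
are $\mc H_i$-measurable, and that $u_1$ is a constant. We have $g_i\leq u_i\leq 1$. Since $A_i$ is the disjoint union of $D_i$ and $A_{i+1}\setminus D_i$,
\begin{equation}\label{eq-nodraw}
\E[u_{i+1}\ind_{D_i^c}\mid\mc F_i]=u_i-g_i.
\end{equation}

The next lemma is the only place where incentives are used.

\begin{lemma}\label{lem-ic}
At any history $m_1^{i-1}$ that has positive probability and at which $g_i>0$,
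\[\text{i) }\ \Pr(S_i\neq\ep\mid\mc H_i)\geq\delta,\qquad\qquad
\text{ii) }\ \E[u_{i+1}\ind_{D_i}\mid\mc H_i]\geq\delta g_i.\]
\end{lemma}

\begin{proof}
Condition throughout on $m_1^{i-1}$. The distribution of play after round $i$ is determined by $m_i$ and $S_{i+1}$. Let $v(x,s)$ be the expected gross utility of $i$ when $m_i=x$ and $S_{i+1}=s$, and define:
\begin{itemize}
\item $v^*=\max_{x\in M}\E[v(x,S_i)]$, his best utility from shirking;
\item $v^0$, his expected gross utility if he works and the coin shows tails;\footnote{That is, $v^0=\E[v(x,S_i)]$, where $x$ is independent of $S_i$ and distributed as his report after working and finding nothing. This also defines $v^0$ when $\lambda=1$.}
\item $v^1=\E[v(m_i,S_{i+1})\mid D_i]$, his expected gross utility if he draws.
\end{itemize}
A shirker can report as if he had worked and found nothing, so $v^0\leq v^*$. Since working is optimal, $(1-\lambda)v^0+\lambda v^1-c\geq v^*$. Hence
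\begin{equation}\label{eq-gain}
v^1\geq v^*+c/\lambda\geq v^*+\delta\Delta.
\end{equation}

i) The decision to work and the coin are independent of $S_i$. When $S_i=\ep$, heads and tails lead to the same distribution of reports. Therefore, $v^1\leq v^0+\Delta\Pr(S_i\neq\ep)$. The claim follows from \eqref{eq-gain} and $v^0\leq v^*$.

ii) Given $m_i=x$ and $S_{i+1}=s$, let $b(x)$ be the expectation of $V_i\ind_{A_{i+1}^c}$ and $u(x)$ be the probability of $A_{i+1}$. Neither depends on $s$, by Observation~\ref{obs}, and $u(m_i)=u_{i+1}$. Since $0\leq V_i\leq\Delta$,
\[b(x)\leq v(x,s)\leq b(x)+\Delta u(x).\]
The left inequality gives $b(x)\leq v^*$ for all $x$. The right one then gives $v^1\leq v^*+\Delta\E[u_{i+1}\mid D_i]$. By \eqref{eq-gain}, $\E[u_{i+1}\mid D_i]\geq\delta$.
\end{proof}

Using the convention $0/0=0$, define weights by
\[a_i=1-(1-\delta)\frac{g_i}{u_i}\in[\delta,1],\qquad w_1=1,\qquad w_{i+1}=\frac{w_i}{a_i}.\]
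The weights are nondecreasing in $i$, and each of them is bounded. Note that $w_{i+1}$ is $\mc H_i$-measurable.

\begin{lemma}\label{lem-mart}
i) $X_i=u_iw_i$ is a submartingale with respect to $\{\mc H_i\}$.\\
ii) $Y_i=u_iw_i^{1+\delta}\delta^{2N_i}$ is a supermartingale with respect to $\{\mc F_i\}$.
\end{lemma}

\begin{proof}
i) By \eqref{eq-nodraw} and Part ii) of Lemma~\ref{lem-ic}, which holds trivially if $g_i=0$,
\[\E[u_{i+1}\mid\mc H_i]\geq u_i-g_i+\delta g_i=u_ia_i.\]
Multiplying by $w_{i+1}$ gives $\E[X_{i+1}\mid\mc H_i]\geq X_i$.

ii) By \eqref{eq-nodraw} and $u_{i+1}\leq1$,
\[\E[u_{i+1}\delta^{2(N_{i+1}-N_i)}\mid\mc F_i]\leq u_i-g_i+\delta^2g_i\leq u_ia_i^{1+\delta}.\]
The last step is Bernoulli's inequality, $(1-t)^{1+\delta}\geq1-(1+\delta)t$, applied to $t=(1-\delta)g_i/u_i$. Multiplying by $w_{i+1}^{1+\delta}\delta^{2N_i}$ gives $\E[Y_{i+1}\mid\mc F_i]\leq Y_i$.
\end{proof}

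\subsection{Proof of Theorem~\ref{the-main}}

Suppose that the equilibrium is informative, so that $u_1>0$, and fix $k\geq1$. We show that $F^k\geq\underline F^k$. Let
\[W=\delta^{-2k/\delta}>1\qquad\text{and}\qquad T=\inf\{i\geq1: w_{i+1}>W\}.\]
Then $T$ is a stopping time for $\{\mc H_i\}$, hence also for $\{\mc F_i\}$, and $w_i\leq W$ for all $i\leq T$. When $T$ is finite, $w_T=a_Tw_{T+1}>\delta W$, and $g_T>0$ because $w_{T+1}>w_T$. Expressions evaluated at $T$ are set to zero when $T=\infty$.

\noindent{\bf Step 1: The investigation may still be open at $T$.} Optional sampling of $X$ at $T\wedge n$ gives
\[u_1\leq\E[X_{T\wedge n}]\leq W\,\E[u_T]+W\Pr(A_n\cap\{T>n\}).\]
As $n\to\infty$, the events $A_n\cap\{T>n\}$ decrease to the event that $T=\infty$ and infinitely many agents draw. This event is null. Indeed, $w_{i+1}-w_i=w_{i+1}(1-a_i)\geq(1-\delta)g_i$, so the expected number of draws before $T$ is $\E[\sum_{i<T}g_i]\leq W/(1-\delta)<\infty$. Thus $\E[u_T]\geq u_1/W$. Since $g_T>0$, Part i) of Lemma~\ref{lem-ic} applies on each event $\{T=i\}\in\mc H_i$ and yields
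\begin{equation}\label{eq-open}
\E[u_T\ind_{\{S_T\neq\ep\}}]\geq\delta\,\E[u_T]\geq\delta u_1/W.
\end{equation}

\noindent{\bf Step 2: It rarely reaches $T$ with few draws.} Since $Y\geq0$, optional sampling at $T\wedge n$ and monotone convergence give $\E[Y_T]\leq Y_1=u_1$. If $T<\infty$ and $N_T\leq k-2$, then, using $W^\delta=\delta^{-2k}$,
\[Y_T\geq u_T(\delta W)^{1+\delta}\delta^{2k-4}=u_TW\delta^{\delta-3}\geq u_TW\delta^{-2}.\]
Therefore,
\begin{equation}\label{eq-few}
\E[u_T\ind_{\{N_T\leq k-2\}}]\leq\delta^2u_1/W.
\end{equation}

\noindent{\bf Step 3: The initial supply must be large.} If $S_T\neq\ep$, then every draw before $T$ removed a signal, so $|S|\geq N_T+1$. Hence $S_T\neq\ep$ implies that $N_T\leq k-2$ or $|S|\geq k$. Moreover, since $A_i\subset A_1$ and $\Pr(A_1\mid\mc F_1)$ is the constant $u_1$,
\[\E[u_T\ind_{\{|S|\geq k\}}]=\sum_{i\geq1}\Pr(T=i,\ A_i,\ |S|\geq k)\leq\Pr(A_1,\ |S|\geq k)=u_1F^k.\]
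Combining these facts with \eqref{eq-open} and \eqref{eq-few}, we obtain
\[\delta u_1/W\leq\delta^2u_1/W+u_1F^k.\]
Dividing by $u_1$ and using $\delta\leq1/2$,
\[F^k\geq\frac{\delta-\delta^2}{W}\geq\delta^{2+2k/\delta}\geq\delta^{3k/\delta}=\underline F^k.\]
This proves the theorem.\hfill$\blacksquare$

\section*{References}
\setlength{\parindent}{0pt}

Az\'ema, J. (1972): ``Quelques applications de la th\'eorie g\'en\'erale des processus I,'' {\em Inventiones Mathematicae}, 18, 293--336.

Freedman, D. (1973): ``Another Note on the Borel--Cantelli Lemma and the Strong Law, with the Poisson Approximation as a By-product,'' {\em Annals of Probability}, 1, 910--925.

It\^o, K., and S. Watanabe (1965): ``Transformation of Markov Processes by Multiplicative Functionals,'' {\em Annales de l'Institut Fourier}, 15, 13--30.

Nikeghbali, A. (2006): ``An Essay on the General Theory of Stochastic Processes,'' {\em Probability Surveys}, 3, 345--412.

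Strulovici, B. (2017): ``Mediated Truth,'' CMS-EMS Discussion Paper 1588, Northwestern University.

Strulovici, B. (2020): ``Can Society Function Without Ethical Agents? An Informational Perspective,'' arXiv:2003.05441.

\end{document}
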